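\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\MMMr}{\mathrm{M3r}}
\newcommand{\MMr}{\mathrm{M2r}}
\newcommand{\MMMb}{\mathrm{M3b}}
\newcommand{\MPS}{\mathrm{MPS}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\VBR}{\mathrm{VBR}}
\newcommand{\EG}{\mathrm{EG}}
\newcommand{\EBG}{\mathrm{EBG}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Elementary proofs for the co-occurrence\\ of tail correlation functions}
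\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strokorb, Ballani and Schlather showed that max-stable processes of very
different types can have a common tail correlation function. We give short,
self-contained proofs of their three co-occurrence results, without the theory
of multiply or completely monotone functions. We also show that their bounds
for non-ergodic processes are sharp in every dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

For a stationary max-stable process $X$ on $\RR^d$ with standard Fr\'echet
marginals, the \emph{tail correlation function (TCF)}
\[
\chi(t):=\lim_{\tau\to\infty}\PP(X_t\ge\tau\mid X_o\ge\tau),\qquad t\in\RR^d,
\]
records how likely an extreme value at the origin $o$ is to be accompanied by
one at $t$. Strokorb, Ballani and Schlather \cite{sbs} found that this summary
often fails to separate the standard models. Their main contribution consists
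of Propositions~2, 3 and~5 of \cite{sbs}. The first says that three classes of
moving maxima have the same TCFs. The second relates these classes to Poisson
storms and Brown--Resnick processes, and the third matches three non-ergodic
models.

The first two results are derived in \cite{sbs} from Gneiting's analysis of the
scale mixtures of Euclid's hat \cite{gneiting}. The derivation needs his
identification of these mixtures with the Mittal--Berman class, the
accompanying inversion formulae, and his description of the intersection over
all dimensions. For the third result, the signs of Taylor coefficients are
determined by rearranging an alternating double series and by a complete
monotonicity result from \cite{millersamko}. These are the simplest earlier
proofs known to us. All numbering and comparisons refer to the arXiv version of
\cite{sbs}.

Here, we prove all three results in full from two observations. The first is
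that, for a non-increasing storm shape $f$, the minimum
$f(a)\wedge f(b)=f(a\vee b)$ is \emph{linear} in $f$. A random shape can
therefore be replaced by its mean, and the TCF becomes the survival function of
the absolute value of one coordinate of a spherically symmetric vector. This
replaces every use of \cite{gneiting}. The second is that Euler's product for
the cosine factorizes the relevant transform of a correlation function into
correlation functions, so that no Taylor coefficient has to be estimated.

The other ideas are classical, and we include their short proofs. For a
deterministic shape, formula~\eqref{eqn:marginal} below is the Mittal--Berman
representation \cite{mittal,gneiting} in Cartesian coordinates, and its Gaussian
case is in \cite{smith}. Slicing a unimodal density into uniform ones goes back
to Khintchine. The passage to infinite dimension follows the familiar
probabilistic proof of Schoenberg's theorem \cite{schoenberg},
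cf.~\cite{diaconisfreedman}. The Laplace law is written as a normal scale
mixture as in \cite{andrewsmallows}, and Lemma~\ref{lemma:polar} consists of
Craig's formula \cite{craig} and a form of its known companion for the square,
cf.~\cite{simondivsalar}.

Section~\ref{sec:maxstable} recalls the models, and Section~\ref{sec:tcf} states
the co-occurrence results. Section~\ref{sec:counter} shows that the bounds in
the non-ergodic case cannot be improved. The proofs are collected in
Section~\ref{sec:proofs}.

\paragraph{Some notation}
We write $\wedge$ and $\vee$ for minimum and maximum, $\norm{\cdot}$ for the
Euclidean norm and $\kappa_d$ for the volume of the unit ball in $\RR^d$. A
radial function on $\RR^d$ is identified with its profile on $[0,\infty)$. A
\emph{positive} random variable takes values in $(0,\infty)$. Throughout,
$N_1,N_2,\dots$ are independent standard normal variables and
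$N^{(d)}:=(N_1,\dots,N_d)$. The error function and its complement are
\[
\erf(x)=\PP(|N_1|\le\sqrt2\,x),\qquad \erfc(x)=1-\erf(x),\qquad x\ge0.
\]
A \emph{correlation function} is a real, symmetric, positive semidefinite
function $\rho$ on $\RR^d$ with $\rho(o)=1$.

\section{Max-stable processes}\label{sec:maxstable}

Each process below has the form $X_t=\bigvee_n U_nV_t(\omega_n)$. The points
$(U_n,\omega_n)$ form a Poisson process on $(0,\infty)\times\Omega$ with
intensity $u^{-2}\D u\,\nu(\D\omega)$, and the spectral functions $V_t\ge0$
have $\nu$-integral one \cite{dehaan}. The TCF is then
\begin{equation}\label{eqn:spectral}
\chi(t)=\int_\Omega V_o\wedge V_t\,\D\nu .
\end{equation}
We keep the abbreviations of \cite{sbs}. As there, the starting point is the
list of known TCFs in Table~\ref{table:tcf}.

\paragraph{Moving maxima (M3r, M2r, M3b and MPS)}
A \emph{shape} is a measurable random function $f:[0,\infty)\to[0,\infty]$ with
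non-increasing paths and $\EE\int_{\RR^d}f(\norm z)\,\D z=1$. The associated
\emph{M3r process} has $V_t(z,f)=f(\norm{t-z})$, where $\nu$ is the product of
Lebesgue measure and the law of $f$. It is an \emph{M2r process} if $f$ is
deterministic, and an \emph{M3b process} if
$f(u)=\eins_{\{u\le L\}}/(\kappa_dL^d)$ for a positive random radius $L$. We
take deterministic shapes to be left-continuous on $(0,\infty)$. This alters at
most countably many values of $f$ and does not affect the law of $X$. In a
\emph{mixed Poisson storm (MPS) process}, the storm is instead a multiple of
the indicator of the typical cell of an isotropic Poisson hyperplane mosaic,
whose intensity $\beta$ is an arbitrary positive random variable
\cite{lantuejoul,sbs}.

\paragraph{Processes built from Gaussian fields (BR, VBR, EG and EBG)}
Here $\nu$ is a probability measure. Let $W$ be a centred Gaussian process with
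stationary increments and variogram $\gamma(t)=\EE(W_t-W_o)^2$, and let $A$ be
an independent positive random variable. Then
$V_t=\exp(AW_t-A^2\Var(W_t)/2)$ gives a \emph{variance-mixed Brown--Resnick
(VBR) process}, and the case $A=1$ is the \emph{Brown--Resnick (BR) process}.
If $W$ is stationary with unit variance and correlation function $\rho$, then
$V_t=\sqrt{2\pi}\,(W_t\vee0)$ gives the \emph{extremal Gaussian (EG) process}
and $V_t=2\cdot\eins_{\{W_t>0\}}$ the \emph{extremal binary Gaussian (EBG)
process}.

\begin{table}[ht]\small\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
Model & TCF $\chi(t)$ & Reference\\
\midrule
M3r, M2r, M3b & $\EE\int_{\RR^d}f(\norm z)\wedge f(\norm{z-t})\,\D z$
  & \eqref{eqn:spectral}\\
MPS & $\EE\,e^{-\Lambda\norm t}$, where $\Lambda=2\kappa_{d-1}\beta/(d\kappa_d)$
  & \cite[Prop.~4]{lantuejoul}, given $\beta$\\
VBR, BR & $\EE\erfc\big(A\sqrt{\gamma(t)/8}\big)$
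  & \cite[Rk.~25]{kabluchko}, given $A$\\
EG & $1-\sqrt{(1-\rho(t))/2}$ & \cite{schlather}\\
EBG & $1-\pi^{-1}\arccos\rho(t)$ & \cite[(10.8.3)]{cramerleadbetter}\\
\bottomrule
\end{tabular}
\caption{The models and their tail correlation functions.}\label{table:tcf}
\end{table}

\section{Co-occurrence of tail correlation functions}\label{sec:tcf}

Let $T^d_{\mathrm{model}}$ be the set of TCFs that a model produces on $\RR^d$,
and put $T^\infty_\MMMr:=\bigcap_{d\ge1}T^d_\MMMr$.
Propositions~\ref{prop:M3}, \ref{prop:inclusions} and~\ref{prop:trafo} below
contain Propositions~2, 3 and~5 of \cite{sbs}, respectively. The dimension
$d\ge1$ is arbitrary throughout.

\subsection{Mixing processes}

The \emph{mean shape} $\bar f(u):=\EE f(u)$ of an M3r process is non-increasing,
and $\bar f(\norm\cdot)$ is a probability density on $\RR^d$. It carries exactly
the same information as the TCF.

\begin{proposition}\label{prop:M3}
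\begin{enumerate}[a)]
\item The TCF of an M3r process is
\begin{equation}\label{eqn:marginal}
\chi(t)=\PP\big(2|Z_1|>\norm t\big),
\end{equation}
where $Z=(Z_1,\dots,Z_d)$ has density $\bar f(\norm\cdot)$. Two M3r processes on
$\RR^d$ have the same TCF if and only if their mean shapes agree almost
everywhere.
\item Let $f$ be the shape of an M2r process, and let $H$ be the distribution
function of $1/L$ for an M3b process. Their TCFs agree if and only if one, and
then both, of the relations
\begin{equation}\label{eqn:recovery}
f(u)=\frac1{\kappa_d}\int_{(0,1/u]}s^d\,\D H(s),\qquad
H(s)=\kappa_d\int_{(0,s]}\frac1{v^d}\,\D\big[f(1/v)\big]
\end{equation}
hold on $(0,\infty)$.
\item $T^d_\MMMr=T^d_\MMr=T^d_\MMMb$.
\end{enumerate}
\end{proposition}

\begin{remark}
Higher-order extremal coefficients do not separate these processes either. For
a finite set $K\neq\emptyset$ and $x>0$, monotonicity of $f$ gives
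\[
-x\log\PP\Big(\bigvee_{t\in K}X_t\le x\Big)
=\EE\int_{\RR^d}\bigvee_{t\in K}f(\norm{t-z})\,\D z
=\int_{\RR^d}\bar f\big(\operatorname{dist}(z,K)\big)\,\D z .
\]
By part a), the TCF of an M3r process thus determines the law of its maximum
over every finite set.
\end{remark}

Part a) of the next proposition is Gneiting's description of $T^\infty_\MMMr$
\cite{gneiting}. It is quoted in \cite{sbs}, and we prove it along with the
rest.

\begin{proposition}\label{prop:inclusions}
\begin{enumerate}[a)]
\item A function $\varphi$ belongs to $T^\infty_\MMMr$ if and only if there is a
positive random variable $Y$, independent of $N_1$, such that
\begin{equation}\label{eqn:mixture}
\varphi(r)=\PP(Y|N_1|>r)=\EE\erfc\big(r/(\sqrt2\,Y)\big),\qquad r\ge0.
\end{equation}
\item $T^d_\MPS\subset T^\infty_\MMMr\subset T^d_\MMMr$.
\item $T^d_\BR\cup T^\infty_\MMMr\subset T^d_\VBR$.
\item For $\alpha>0$, the function $\erfc(r^\alpha)$ lies in
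$T^d_\MPS\cap T^d_\BR$ if and only if $\alpha\le1/2$. In particular, this
intersection is not empty.
\end{enumerate}
\end{proposition}

The only variograms that we construct are multiples of powers of $\norm t$. So
the statement also holds if, as in \cite[Section~3.1]{sbs}, all variograms are
required to be radial and to increase to $\infty$.

\subsection{Non-ergodic processes}

By Table~\ref{table:tcf}, a function $\chi:\RR^d\to[0,1]$ lies in $T^d_\EG$
exactly when $1-2(1-\chi)^2$ is a correlation function, and in $T^d_\EBG$
exactly when $\cos(\pi(1-\chi))$ is one. For $\lambda>0$ and $x\in[-1,1]$ put
\begin{align*}
R(x)&:=\cos\big(\pi\sqrt{(1-x)/2}\big),\\
S_\lambda(x)&:=1-2\erf^2\big(\sqrt{\lambda(1-x)/8}\big),\\
T_\lambda(x)&:=R(S_\lambda(x))=\cos\big(\pi\erf\sqrt{\lambda(1-x)/8}\big).
\end{align*}
Thus the EG process with correlation function $\rho$ shares its TCF with an EBG
process exactly when $R(\rho)$ is a correlation function. In the same way,
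$S_\lambda(\rho)$ and $T_\lambda(\rho)$ decide whether the BR process with
variogram $\lambda(1-\rho)$ shares its TCF with an EG process and with an EBG
process, respectively.

\begin{proposition}\label{prop:trafo}
Let $\rho=(1-\alpha)\rho_0+\alpha$ for a correlation function $\rho_0$ and
$\alpha\in[0,1]$.
\begin{enumerate}[a)]
\item If $\alpha\ge1/2$, then $R(\rho)$ is a correlation function.
\item If $\lambda(1-\alpha)\le\lambda_S:=8\big(\erf^{-1}(1/\sqrt2)\big)^2
\approx4.425$, then $S_\lambda(\rho)$ is a correlation function.
\item If $\lambda(1-\alpha)\le\lambda_T:=8\big(\erf^{-1}(1/2)\big)^2
\approx1.820$, then $T_\lambda(\rho)$ is a correlation function.
\end{enumerate}
\end{proposition}

\section{Counterexamples}\label{sec:counter}

The three conditions above appear in \cite{sbs} as sufficient ones. Beyond
them, every $\rho_0$ that vanishes at infinity is a counterexample.

\begin{proposition}\label{prop:sharp}
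If $\rho_0(t)\to0$ as $\norm t\to\infty$, then each condition in
Proposition~\ref{prop:trafo} is also necessary for its conclusion.
\end{proposition}

\begin{example}
The TCF of the BR process with variogram $\lambda(1-e^{-\norm t})$ lies in both
$T^d_\EG$ and $T^d_\EBG$ for $\lambda\le\lambda_T$, only in the former for
$\lambda_T<\lambda\le\lambda_S$, and in neither for $\lambda>\lambda_S$.
\end{example}

\section{Proofs}\label{sec:proofs}

Apart from Table~\ref{table:tcf} and basic probability, we use three textbook
facts.
\begin{enumerate}[(F1)]
\item Convex combinations, products and pointwise limits of correlation
functions are correlation functions. In particular, if $\rho$ is one, then so
is $1-c(1-\rho)$ for $0\le c\le1$.
\item $\cos(\pi y)=\prod_{k=1,3,5,\dots}(1-4y^2/k^2)$ for all real $y$.
\item For $0<p\le2$, the function $8\norm t^p$ is a variogram on $\RR^d$, that
of a fractional Brownian field. For $0<p\le1$, there is a positive random
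variable $\Sigma_p$ with $\EE\,e^{-r\Sigma_p}=e^{-r^p}$ for $r\ge0$. It is
one-sided stable for $p<1$ \cite[XIII.6]{feller}, and $\Sigma_1=1$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:M3}]
\begin{enumerate}[a)]
\item Since $f(a)\wedge f(b)=f(a\vee b)$, Tonelli's theorem gives
\[
\chi(t)=\int_{\RR^d}\bar f\big(\norm z\vee\norm{z-t}\big)\,\D z .
\]
Let $t\ne o$. The map $z\mapsto t-z$ preserves the integrand and exchanges the
half-space $\{\norm z>\norm{z-t}\}=\{2\langle z,t\rangle>\norm t^2\}$ with the
opposite one. Hence $\chi(t)=2\,\PP(2\langle Z,t\rangle>\norm t^2)$, which is
\eqref{eqn:marginal} by spherical symmetry. For $t=o$, both sides of
\eqref{eqn:marginal} equal $1$.

So $\bar f$ determines $\chi$. Conversely, $\chi$ determines the law of the
symmetric variable $Z_1$. It therefore determines
$\EE\,e^{i\langle w,Z\rangle}=\EE\,e^{i\norm wZ_1}$ for all $w\in\RR^d$, and
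hence the density of $Z$ almost everywhere.

\item The mean shape $\EE[\eins_{\{u\le L\}}/(\kappa_dL^d)]$ of the M3b process
is the right-hand side of the first relation, and it is left-continuous. By a),
that relation is equivalent to equality of the TCFs.

Since $\kappa_du^df(u)\le\int f(\norm z)\,\D z=1$, the non-decreasing,
right-continuous function $s\mapsto f(1/s)$ is finite and vanishes at $0+$. So
$f(1/s)=m((0,s])$ for a measure $m$ on $(0,\infty)$. The two relations read
$\D m=\kappa_d^{-1}s^d\,\D H$ and $\D H=\kappa_ds^{-d}\,\D m$, and these are
equivalent.

\item Replacing a shape by its mean shows
$T^d_\MMMb\subset T^d_\MMMr\subset T^d_\MMr$. Given a deterministic shape $f$,
define the measure $\D H:=\kappa_ds^{-d}\,\D m$ with $m$ as above. By Tonelli's
theorem, its total mass is
\[
\int_{(0,\infty)}\int_{\RR^d}\eins_{\{\norm z\le1/s\}}\,\D z\,m(\D s)
=\int_{\RR^d}f(\norm z)\,\D z=1 .
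\]
It thus defines an M3b process, and b) gives
$T^d_\MMr\subset T^d_\MMMb$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lemma:polar}
Let $\Theta$ be uniform on $[0,2\pi)$ and
$M:=1/(\cos^2\Theta\vee\sin^2\Theta)$. For $x\ge0$,
\[
\erfc(\sqrt x)=\EE\,e^{-x/\cos^2\Theta}
\qquad\text{and}\qquad
1-\erf^2(\sqrt x)=\EE\,e^{-xM}.
\]
\end{lemma}

\begin{proof}
The left-hand sides are $\PP(N_1^2>2x)$ and $\PP(N_1^2\vee N_2^2>2x)$. In polar
coordinates, $(N_1,N_2)=\sqrt{2E}\,(\cos\Theta,\sin\Theta)$ with $E$ standard
exponential and independent of $\Theta$. Now condition on $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inclusions}]
\begin{enumerate}[a)]
\item Assume \eqref{eqn:mixture}, and take $Y$ independent of all $N_i$. For
every $n$, the density of $Z=YN^{(n)}/2$ is a mixture of centred isotropic
normal densities, so it is radial and non-increasing. By \eqref{eqn:marginal},
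$\varphi\in T^n_\MMMr$.

Conversely, let $\varphi\in T^\infty_\MMMr$. By \eqref{eqn:marginal}, $\varphi$
is the survival function of a positive random variable $\xi$, and for every $n$
there is a spherically symmetric vector $Z$ in $\RR^n$ such that $2|Z_1|$ has
the law of $\xi$. The vector $2Z$ has the law of $D_nN^{(n)}/\norm{N^{(n)}}$,
where $D_n$ is a copy of $2\norm Z$ independent of all $N_i$. With
$Y_n:=D_n/\sqrt n$,
\[
Y_n|N_1|=\frac{D_n|N_1|}{\norm{N^{(n)}}}\cdot\frac{\norm{N^{(n)}}}{\sqrt n}.
\]
The first factor has the law of $\xi$, and the second tends to $1$ by the law
of large numbers. So $Y_n|N_1|\to\xi$ in distribution. Along a subsequence,
$Y_n$ converges in distribution on the compact space $[0,\infty]$ to some $Y$,
which we take independent of $N_1$. Multiplication is continuous on
$[0,\infty]\times(0,\infty)$, so $Y|N_1|$ has the law of $\xi$. In particular,
$0<Y<\infty$ almost surely.

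\item Let $E$ be standard exponential, with $E$, $N_1$ and $\Lambda$
independent. The characteristic function of $\sqrt{2E}\,N_1$ is
$\EE\,e^{-w^2E}=1/(1+w^2)$, which is that of the density $e^{-|x|}/2$. Hence
$\PP(\sqrt{2E}\,|N_1|>r)=e^{-r}$, and $\EE\,e^{-\Lambda r}$ has the form
\eqref{eqn:mixture} with $Y=\sqrt{2E}/\Lambda$. The second inclusion holds by
definition.

\item Every BR process is a VBR process. The function \eqref{eqn:mixture} is
the TCF of the VBR process with $\gamma(t)=8\norm t^2$ and $A=1/(\sqrt2\,Y)$.

\item Let $\alpha\le1/2$. The variogram $8\norm t^{2\alpha}$ shows that
$\erfc(r^\alpha)\in T^d_\BR$. With $\Sigma_{2\alpha}$ from (F3) independent of
$\Theta$, Lemma~\ref{lemma:polar} gives
\[
\erfc(r^\alpha)=\EE\,e^{-r^{2\alpha}/\cos^2\Theta}=\EE\,e^{-\Lambda r},
\qquad\Lambda:=\Sigma_{2\alpha}\,|\cos\Theta|^{-1/\alpha},
\]
so $\erfc(r^\alpha)\in T^d_\MPS$. If $\alpha>1/2$, then
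$\erfc(r^\alpha)\le e^{-r^{2\alpha}}$, again by the lemma, and this decays
faster than any exponential. No member of $T^d_\MPS$ does, because
$\EE\,e^{-\Lambda r}\ge\PP(\Lambda\le b)\,e^{-br}$ and $\PP(\Lambda\le b)>0$ for
large $b$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trafo}]
If $\alpha=1$, all three functions equal $1$. So let $\alpha<1$, note that
$1-\rho=(1-\alpha)(1-\rho_0)$, and put
\begin{equation}\label{eqn:ac}
a:=\lambda(1-\alpha)/8,\qquad c:=\erf^2(\sqrt a).
\end{equation}
The hypotheses of b) and c) say that $c\le1/2$ and $c\le1/4$, respectively.
\begin{enumerate}[a)]
\item By (F2),
\[
R(\rho)=\prod_{k=1,3,5,\dots}\Big(1-\frac{2(1-\alpha)}{k^2}\,(1-\rho_0)\Big).
\]
As $2(1-\alpha)\le1$, (F1) applies to each factor and then to the product.

\item By Lemma~\ref{lemma:polar} and the exponential series (note that
$1\le M\le2$),
\[
1-\erf^2\big(\sqrt{a(1-\rho_0)}\big)=\EE\,e^{-aM(1-\rho_0)}
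=\sum_{k\ge0}p_k\rho_0^k,\qquad p_k:=\EE\,\frac{e^{-aM}(aM)^k}{k!}.
\]
The $p_k$ are non-negative with sum $1$, and $p_0=1-c$. Hence
$\rho_1:=c^{-1}\sum_{k\ge1}p_k\rho_0^k$ is a correlation function, and
\begin{equation}\label{eqn:S}
S_\lambda(\rho)=2c\,\rho_1+(1-2c).
\end{equation}
For $c\le1/2$, this is a convex combination of correlation functions.

\item For $c\le1/4$, the constant $1-2c$ in \eqref{eqn:S} is at least $1/2$. So
a) applies to $S_\lambda(\rho)$ and shows that
$T_\lambda(\rho)=R(S_\lambda(\rho))$ is a correlation function.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that a correlation function $\psi$ has a limit $\ell$ at infinity.
Letting $\norm t\to\infty$ in $\sum_{i,j=1}^n\psi((i-j)t)\ge0$ gives
$n+n(n-1)\ell\ge0$ for all $n$, so $\ell\ge0$. With $c$ as in \eqref{eqn:ac},
the limits of $R(\rho)$, $S_\lambda(\rho)$ and $T_\lambda(\rho)$ are
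\[
\cos\big(\pi\sqrt{(1-\alpha)/2}\big),\qquad 1-2c,\qquad\cos(\pi\sqrt c).
\]
Both square roots lie in $[0,1]$. So these limits are non-negative only if
$\alpha\ge1/2$, $c\le1/2$ and $c\le1/4$, respectively.
\end{proof}

\end{document}
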